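\documentclass{article}

\usepackage{amsmath,amssymb}

\newcommand{\proof}{{\bf Proof:  }}
\newcommand{\remark}{{\bf Remark:  }}
\newcommand{\remarks}{{\bf Remarks:  }}
\newcommand{\example}{{\bf Example:  }}
\newcommand{\hb}{\hspace*{\fill}$\Box$\par\medskip}
\newcommand{\Hi}{{\rm H}_{d,n}^{(m)}}
\newcommand{\zb}{\overline{\zeta}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\parindent0pt
\parskip1ex

\title{\bf Non-commutative Hilbert schemes\\ and row echelon forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
A point of a non-commutative Hilbert scheme can be written in exactly one way as a matrix in reduced row echelon form. This gives a proof, less than a page long, of Reineke's theorem that these varieties have cell decompositions indexed by forests. The Betti numbers and the functional equations for their generating series are read off from the positions of the pivots.
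\end{abstract}

\section{Introduction}

\subsection{Non-commutative Hilbert schemes}

Fix an algebraically closed field $k$ of any characteristic, and integers $m,n\geq1$ and $d\geq0$. Put $W=k^d$, with standard basis $e_1,\ldots,e_d$, and $G={\rm GL}(W)$. Let $X$ be the space of tuples
$$x=(f_1,\ldots,f_n;\varphi_1,\ldots,\varphi_m),\qquad f_i\in W,\quad\varphi_i\in{\rm End}(W),$$
on which $G$ acts by $f_i\mapsto gf_i$ and $\varphi_i\mapsto g\varphi_ig^{-1}$. Call $x$ stable if no proper subspace of $W$ contains all the $f_i$ and is preserved by all the $\varphi_i$. The stable tuples form an open subset $X^s$ of $X$.

\begin{definition}[\cite{Nori,Re}] The non-commutative Hilbert scheme is the geometric quotient $\pi:X^s\rightarrow\Hi=X^s/G$.
\end{definition}

This is a smooth variety of dimension $N=nd+(m-1)d^2$ (see \cite{Nori,Ki}). Its points are the submodules of codimension $d$ in the free module of rank $n$ over $k\langle x_1,\ldots,x_m\rangle$. Being a geometric quotient, $\pi$ has the orbits as fibres, it maps invariant closed sets to closed sets, and invariant regular functions on invariant open sets descend along it. The cell decomposition will use nothing else about $\Hi$.

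\subsection{Results}

A cell decomposition of a variety is a finite filtration by closed subvarieties whose successive differences, the cells, are isomorphic to affine spaces. Our purpose is to give a simpler proof of the following theorem of M.~Reineke \cite{Re}.

\begin{theorem}\label{main1} There is a cell decomposition of $\Hi$ with one cell for each $m$-ary forest with $n$ roots and $d$ nodes.
\end{theorem}

The idea is to list the coordinates of $x$ in a $d\times(n+md)$ matrix, interleaving the columns of the $\varphi_i$:
$$M(x)=(\,f_1\ \cdots\ f_n\mid\varphi_1e_1\ \cdots\ \varphi_me_1\mid\ \cdots\ \mid\varphi_1e_d\ \cdots\ \varphi_me_d\,).$$
The action of $G$ on $M(x)$ involves column operations as well as row operations. Nevertheless, each stable orbit contains exactly one matrix in reduced row echelon form. The pivot positions $p_1<\ldots<p_d$ that occur are those with $p_j\leq n+m(j-1)$, and fixing them defines a cell, just as for a Grassmannian. The proof is in section \ref{celldec}. Forests enter only as a way of renaming the pivot sequences (section \ref{forests}), and under this renaming the cells have the dimensions found in \cite{Re}.

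The other two theorems stated in the introduction of \cite{Re} follow in sections \ref{applications} to \ref{asymp}. For these, $k={\bf C}$.

\begin{theorem}\label{main2} The odd cohomology of $\Hi$ vanishes. The series
$$\zb_n(q,t)=\sum_{d\geq0}q^{(m-1)\binom d2+(n-1)d}\sum_i\dim H^{2i}(\Hi)\,q^{-i}t^d$$
lie in ${\bf Q}[q][[t]]$, and they are the unique solution of
$$\zb_n(q,t)=\prod_{i=0}^{n-1}\zb_1(q,q^it),\qquad \zb_1(q,t)=1+t\prod_{i=0}^{m-1}\zb_1(q,q^it).$$
Moreover,
$$\chi(\Hi)=\frac{n}{(m-1)d+n}\binom{md+n-1}{d}.$$
\end{theorem}

\begin{theorem}\label{main3} Let $m\geq2$, and let $X_d$ be a random variable taking the value $i$ with probability $\dim H^{(m-1)d(d-1)-2i}({\rm H}_{d,1}^{(m)})/\chi({\rm H}_{d,1}^{(m)})$. As $d\rightarrow\infty$, the law of $\sqrt{8/(m(m-1))}\,d^{-3/2}X_d$ tends to the Airy distribution.
\end{theorem}

Theorem \ref{main3} is included for completeness. As in \cite{Re}, it is reduced to known limit theorems, and no simplification is claimed for it.

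\remarks
\begin{itemize}
\item The proof in \cite{Re} starts from affine charts $U_S$ indexed by forests, which go back to M.~Van den Bergh \cite{VDB}. It was extended to quivers in \cite{ER}. The simplest version known to us is that of H.~Franzen and S.~Mozgovoy \cite[Section 2]{FM}, which covers all quivers and a large class of orders on words. It orders the words and then the trees, extends linearly independent trees to bases, and puts coordinates on $U_S$ and on a subvariety $Z_S$ by means of critical sets. Two lemmas comparing trees then give $Z_S=U_S\setminus\bigcup_{S'<S}U_{S'}$.

\item From these proofs we keep the plan of filtering by the first determinant that does not vanish, and our cells turn out to be those of \cite{FM} for the shortlex order. What changes is that a basis vector is named by its position in a list, and not by a word. Critical sets, orders on words and on trees, the extension lemma and the harder of the two comparison lemmas then disappear. The other comparison becomes an inspection of one column (Lemma \ref{read}). The cells are affine subspaces of $X$ by definition.

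\item The greedy choice of basis in Lemma \ref{exist} is not new. It is essentially the spinning procedure of R.~Parker's Meat-Axe \cite{Pa}, and a greedy choice among all words appears in \cite{FM}. Its set-theoretic analogue is the breadth-first string encoding of automata \cite{AMR}. For $m=1$, L.~Le Bruyn and M.~Reineke \cite{LR} relate $\Hi$ to a Grassmannian through the matrix $(f\mid\varphi)$ of a different canonical form. The numbers $p_j-j$ are the parts of the partitions used in \cite{ER,FM}.
\end{itemize}

\section{Sequences and forests}\label{forests}

An $m$-ary forest with $n$ roots is an ordered $n$-tuple of $m$-ary trees. An $m$-ary tree is either empty, or consists of a node to which an ordered $m$-tuple of $m$-ary trees is attached. All trees are finite. We recall the classical \L ukasiewicz coding of forests (compare \cite[Section 5.3]{Sta}) in the form that we need.

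\begin{definition} Let $P_{d,n}$ be the set of integer sequences $p=(p_1<\ldots<p_d)$ with $1\leq p_j\leq n+m(j-1)$ for all $j$, ordered lexicographically.
\end{definition}

The substitution $a_j=n+m(j-1)-p_j$ identifies $\bigcup_dP_{d,n}$ with the set $A_n$ of finite, possibly empty, sequences $a$ of non-negative integers such that
$$a_1<n\quad\mbox{and}\quad a_{j+1}<a_j+m\ \mbox{ for all }j.$$
Write $l(a)$ for the length of $a$ and $|a|$ for the sum of its entries.

\begin{lemma}\label{cut} The following maps are bijective:
\begin{enumerate}
\item $A_1\times A_{n-1}\rightarrow A_n$ for $n\geq2$, which adds $n-1$ to all entries of the first sequence and then appends the second;
\item $A_m\rightarrow A_1\setminus\{\emptyset\}$, which puts an entry $0$ in front.
\end{enumerate}
\end{lemma}

\proof In (1), the inequality at the junction holds because the second sequence starts below $n-1$. The inverse cuts $a\in A_n$ just before its first entry below $n-1$, or at the end if there is none. Part (2) is the definition of $A_1$.\hb

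Thus $A_n\simeq(A_1)^n$, and an element of $A_1$ is either empty, or consists of one entry followed by an element of $(A_1)^m$. This is the recursive definition of forests, so induction on the length gives:

\begin{corollary}\label{bij} The set $P_{d,n}$ is in bijection with the set of $m$-ary forests with $n$ roots and $d$ nodes.
\end{corollary}

\section{The cell decomposition}\label{celldec}

For $x\in X$ and $b_1,\ldots,b_j\in W$, consider the list of $n+mj$ vectors
$$L_x(b_1,\ldots,b_j)=(f_1,\ldots,f_n,\ \varphi_1b_1,\ldots,\varphi_mb_1,\ \ldots,\ \varphi_1b_j,\ldots,\varphi_mb_j).$$
Each such list extends the previous one, and $L_{gx}(gb_1,\ldots,gb_j)=gL_x(b_1,\ldots,b_j)$. The map $x\mapsto M(x)=L_x(e_1,\ldots,e_d)$ identifies $X$ with the space of all $d\times(n+md)$ matrices.

\begin{definition} For $p\in P_{d,n}$, let $E_p$ be the set of $x\in X$ such that $M(x)$ is in reduced row echelon form with pivots $p$. That is, for each $j$, column $p_j$ equals $e_j$ and all columns to its left lie in $\langle e_1,\ldots,e_{j-1}\rangle$.
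\end{definition}

This is an affine space. Row $j$ has $n+md-p_j-(d-j)$ free entries, so
\begin{equation}\label{dim}
\dim E_p=N-\sum_j(p_j-j).
\end{equation}

\begin{lemma}\label{exist} Every stable orbit meets some $E_p$.
\end{lemma}

\proof Let $x$ be stable. Suppose that $j\leq d$ and that independent vectors $b_1,\ldots,b_{j-1}$ have been chosen. By stability, their span does not contain all of $L_x(b_1,\ldots,b_{j-1})$. Let $b_j$ be the first entry outside the span, and $p_j$ its position. Then $p_j\leq n+m(j-1)$. Also $p_j>p_{j-1}$ for $j>1$, since the entries up to position $p_{j-1}$ lie in the span. Let $g\in G$ have columns $b_1,\ldots,b_d$. Then $M(g^{-1}x)=g^{-1}L_x(b_1,\ldots,b_d)$, so $g^{-1}x\in E_p$ by the choice of the $b_j$.\hb

Now prescribe the positions in advance. For $p\in P_{d,n}$ and any $x\in X$, define $b_j$ recursively as entry number $p_j$ of $L_x(b_1,\ldots,b_{j-1})$. Let $B_p(x)$ be the square matrix with columns $b_1,\ldots,b_d$. It depends polynomially on $x$, and $B_p(gx)=gB_p(x)$. If it is invertible, then $x$ is stable, since the $b_j$ arise from the $f_i$ by applying the $\varphi_i$.

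\begin{lemma}\label{read} If $x\in E_p$, then $B_p(x)=1$, and $\det B_r(x)=0$ for all $r<p$ in $P_{d,n}$.
\end{lemma}

\proof If the first $j-1$ columns of $B_r(x)$ are $e_1,\ldots,e_{j-1}$, then its next column is column $r_j$ of $M(x)$. For $r=p$, this gives $B_p(x)=1$ by induction. For $r<p$, apply it up to the first $j$ with $r_j\neq p_j$. As $r_j<p_j$, column $j$ of $B_r(x)$ lies in the span of the preceding columns.\hb

{\bf Proof (of Theorem \ref{main1}):} By Lemma \ref{read}, each $E_p$ lies in $X^s$, and for $x\in GE_p$ the sequence $p$ is the least $r$ with $\det B_r(x)\neq0$. Together with Lemma \ref{exist}, this shows that $X^s$ is the disjoint union of the sets $GE_p$, and that
$$\bigcup_{r\geq p}GE_r=\{x\in X^s\,:\,\det B_r(x)=0\mbox{ for all }r<p\}.$$
These sets are closed and invariant. Their images therefore form a filtration of $\Hi$ by closed subvarieties, with successive differences $Z_p=\pi(E_p)$.

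On the open set $\det B_p\neq0$, the morphism $x\mapsto B_p(x)^{-1}\cdot x$ is $G$-invariant, and it is the identity on $E_p$. So it induces a morphism $Z_p\rightarrow E_p$ inverse to $\pi$. Hence each $Z_p$ is an affine space. By Corollary \ref{bij}, the cells are indexed by the required forests.\hb

\example For $m=2$, $n=1$, $d=3$, the pivot sequences are $123$, $124$, $125$, $134$, $135$, and the cells have codimensions $0,1,2,2,3$. For $p=134$ we have $B_p(x)=(f_1,\varphi_2f_1,\varphi_1\varphi_2f_1)$, and the cell consists of the matrices
$$\left(\begin{array}{c|cc|cc|cc}1&*&0&0&*&*&*\\ 0&0&1&0&*&*&*\\ 0&0&0&1&*&*&*\end{array}\right).$$

The following comparisons with earlier work are not used in the sequel.

\remarks
\begin{itemize}
\item List the nodes of a forest $S$ together with its empty subtrees (the critical pairs of \cite{Re}) in depth-first order. The sequence $p$ assigned to $S$ by Corollary \ref{bij} gives the positions of the nodes in this list. Indeed, a tree with $e$ nodes has a list of length $me+1$, and in terms of pivots the two maps of Lemma \ref{cut} are $(p',p'')\mapsto(p',p''+me+1)$ for $p'\in P_{e,1}$, and $p\mapsto(1,p+1)$. So $\dim Z_p$ counts the pairs of a node and a later critical pair. This is the dimension $d(S)$ of \cite{Re}.

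\item One may instead regard $b_j$ as the $i$-th child of $b_h$ when position $p_j$ holds $\varphi_ib_h$. Then the list $L_x(b_1,\ldots,b_d)$ runs through a forest and its critical pairs in breadth-first order. This identifies $Z_p$ with a shortlex cell of \cite{FM}.

\item To obtain the cells of \cite{Re} themselves, insert $\varphi_1b_j,\ldots,\varphi_mb_j$ directly behind position $p_j$ instead of at the end of the list, and order the columns of $M(x)$ accordingly in the definition of $E_p$. The proof still applies, because the entries up to position $p_j$ are not moved by this or any later step.
\end{itemize}

\section{Applications of the cell decomposition}\label{applications}

\subsection{A normal form}

\begin{proposition} Every stable orbit contains exactly one $x$ for which $M(x)$ is in reduced row echelon form.
\end{proposition}

\proof Let $x$ be stable with $M(x)$ in this form, and let $j\leq d$. The first $n+m(j-1)$ columns cannot all lie in $\langle e_1,\ldots,e_{j-1}\rangle$, so there is a $j$-th pivot among them. Thus $x$ lies in some $E_p$. We have seen that $\pi$ maps the union of the $E_p$ bijectively onto $\Hi$.\hb

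\subsection{(Co-)homology}

From here on, $k={\bf C}$. If a complex variety has a cell decomposition, then its Borel-Moore homology vanishes in odd degrees, and in degree $2i$ it is free on the classes of the closures of the $i$-dimensional cells \cite[Example 19.1.11]{Fu}. Since $\Hi$ is smooth, Poincar\'e duality and (\ref{dim}) give:

\begin{corollary}\label{betti} The integral cohomology of $\Hi$ is free and concentrated in even degrees, and
$$\sum_i\dim H^{2i}(\Hi)\,q^i=\sum_{p\in P_{d,n}}q^{\sum_j(p_j-j)}.$$
\end{corollary}

\begin{corollary}\label{euler} We have $\displaystyle\chi(\Hi)=\frac{n}{(m-1)d+n}\binom{md+n-1}{d}$.
\end{corollary}

\proof The Euler characteristic is $c(d,n)=|P_{d,n}|$. Subtract $1$ from all entries of $p$, and delete the first entry if it becomes $0$. This gives
$$c(d,n)=c(d,n-1)+c(d-1,n+m-1)\qquad(d,n\geq1),$$
with $c(0,n)=1$ and $c(d,0)=0$. By Pascal's rule, the expression
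$$\binom{md+n-1}{d}-(m-1)\binom{md+n-1}{d-1}$$
obeys the same recursion. It has the same boundary values, and it equals the stated number.\hb

\section{Properties of the generating functions}

If $p\in P_{d,n}$ corresponds to $a\in A_n$, then
\begin{equation}\label{slack}
|a|=(m-1)\binom d2+(n-1)d-\sum_j(p_j-j).
\end{equation}
So the power of $q$ in the definition of $\zb_n$ converts the codimension of a cell into the total slack in the inequalities $p_j\leq n+m(j-1)$.

{\bf Proof (of Theorem \ref{main2}):} Corollary \ref{betti} and (\ref{slack}) give
$$\zb_n(q,t)=\sum_{a\in A_n}q^{|a|}t^{l(a)}.$$
The two parts of Lemma \ref{cut} now read
$$\zb_n(q,t)=\zb_1(q,q^{n-1}t)\,\zb_{n-1}(q,t),\qquad\zb_1(q,t)=1+t\,\zb_m(q,t),$$
and iterating the first identity yields both functional equations. The equation for $\zb_1$ expresses the coefficient of $t^d$ through lower ones, so the solution is unique. The remaining claims are in Corollaries \ref{betti} and \ref{euler}.\hb

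\section{Asymptotics}\label{asymp}

We use three classical facts.
\begin{enumerate}
\item For each $\ell$ in a sequence tending to infinity, let $\xi_1,\ldots,\xi_\ell$ be exchangeable random variables. Suppose that $\sum\xi_i\rightarrow0$, $\sum\xi_i^2\rightarrow1$ and $\max|\xi_i|\rightarrow0$ in probability. Then the process $(\sum_{i\leq\ell u}\xi_i)_{0\leq u\leq1}$ converges in law to the Brownian bridge $\beta$ \cite[Section 24]{Bi}.
\item The process $\beta-\min\beta$, rotated to start at its minimum, is a standard Brownian excursion \cite{Ve}.
\item The area under that excursion, multiplied by $\sqrt8$, has the Airy distribution \cite{FL}.
\end{enumerate}

{\bf Proof (of Theorem \ref{main3}):} By Corollary \ref{betti} and (\ref{slack}), $X_d$ has the law of $|a|$ for a uniformly chosen $p\in P_{d,1}$. Put $\ell=md+1$. To any $d$-subset $p$ of $\{1,\ldots,\ell\}$, attach the walk $s_i=m\,|\{j:p_j\leq i\}|-i$, which runs from $s_0=0$ to $s_\ell=-1$. Then $p\in P_{d,1}$ if and only if $s_i\geq0$ for all $i<\ell$. In that case,
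$$\sum_{i=0}^{\ell-1}s_i=m\sum_j(\ell-p_j)-\binom\ell2=m|a|+\binom m2d.$$
Now choose the subset uniformly among all $d$-subsets. The $\ell$ cyclic shifts of its steps are distinct, as $\gcd(d,\ell)=1$. Exactly one of them gives a walk that is non-negative before time $\ell$, namely the one starting at the first minimum of $s$ (the cycle lemma). This shift is therefore uniform in $P_{d,1}$. It follows that $mX_d$ has the law of
$$\sum_{i=1}^\ell(s_i-\min s)+O(d),$$
with a deterministic bound on the error. The steps of $s$ are exchangeable and bounded, with sum $-1$ and sum of squares $\sigma^2=m(m-1)d+1$. Applying (1) to the steps divided by $\sigma$, we find that $mX_d/(\ell\sigma)$ converges in law to $\int_0^1\beta-\min\beta$. Since $\ell\sigma/m\sim\sqrt{m(m-1)}\,d^{3/2}$, facts (2) and (3) finish the proof.\hb

\end{document}
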